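# A short proof of the classification of three-locally-symmetric spaces of simple Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the classification, due to Chen–Kang–Liang and to Nikonorov, of the three-locally-symmetric (generalized Wallach) spaces of compact simple Lie groups. We use Cartan's list of single involutions, but no classification of commuting pairs of involutions and no extension theory for involutions. We also recover the Einstein metrics found by Chen–Kang–Liang, replacing their quartics and Sturm sequences by one monotonicity argument.

## 1. Introduction

Let $G$ be a compact connected simple Lie group and $H$ a closed connected subgroup. The space $G/H$ is *three-locally-symmetric*, or a *generalized Wallach space* [N1], if there is a Killing-orthogonal decomposition
$$\mathfrak g=\mathfrak h\oplus\mathfrak p_1\oplus\mathfrak p_2\oplus\mathfrak p_3,\qquad [\mathfrak p_i,\mathfrak p_i]\subset\mathfrak h, \tag{1}$$
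in which each $\mathfrak p_i$ is a nonzero irreducible real $\mathfrak h$-module. Put $d_i=\dim\mathfrak p_i$.

**Theorem 1** ([CKL], [N2]). *Up to automorphisms of $\mathfrak g$ and renumbering of the $\mathfrak p_i$, the decompositions (1) are exactly those in the following two tables, where $p,q,r\ge1$. Each entry is a single conjugacy class.*

| Family | $\mathfrak g$ | $\mathfrak h$ | $d_1,d_2,d_3$ |
|---|---|---|---|
| (a) | $\mathfrak{so}(p+q+r)$ | $\mathfrak{so}(p)+\mathfrak{so}(q)+\mathfrak{so}(r)$ | $qr,\ rp,\ pq$ |
| (b) | $\mathfrak{su}(p+q+r)$ | $\mathfrak s(\mathfrak u(p)+\mathfrak u(q)+\mathfrak u(r))$ | $2qr,\ 2rp,\ 2pq$ |
| (c) | $\mathfrak{sp}(p+q+r)$ | $\mathfrak{sp}(p)+\mathfrak{sp}(q)+\mathfrak{sp}(r)$ | $4qr,\ 4rp,\ 4pq$ |
| (d) | $\mathfrak{so}(2m)$, $m\ge4$ | $\mathfrak u(1)+\mathfrak u(m-1)$ | $2m-2,\ (m-1)(m-2),\ 2m-2$ |
| (e) | $\mathfrak{su}(2m)$, $m\ge2$ | $\mathfrak u(m)$ | $m^2-1,\ m^2-m,\ m^2+m$ |

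*In (a), $p+q+r\ne4$ and at most one of $p,q,r$ equals $2$.*

| Type | $\mathfrak h$ | $d_1,d_2,d_3$ |
|---|---|---|
| $F_4$-I | $\mathfrak{so}(8)$ | 8, 8, 8 |
| $F_4$-II | $\mathfrak{so}(5)+\mathfrak{so}(4)$ | 8, 20, 8 |
| $E_6$-I | $\mathfrak{so}(8)+\mathbb R^2$ | 16, 16, 16 |
| $E_6$-II | $\mathfrak{so}(6)+\mathfrak{so}(4)+\mathbb R$ | 16, 24, 16 |
| $E_6$-III | $\mathfrak{sp}(3)+\mathfrak{su}(2)$ | 14, 28, 12 |
| $E_7$-I | $\mathfrak{so}(8)+\mathfrak{so}(4)+\mathfrak{su}(2)$ | 32, 32, 32 |
| $E_7$-II | $\mathfrak{su}(6)+\mathfrak{su}(2)+\mathbb R$ | 30, 24, 40 |
| $E_7$-III | $\mathfrak{so}(8)$ | 35, 35, 35 |
| $E_8$-I | $\mathfrak{so}(12)+\mathfrak{so}(4)$ | 64, 48, 64 |
| $E_8$-II | $\mathfrak{so}(8)+\mathfrak{so}(8)$ | 64, 64, 64 |

The exceptional labels are those of [CKL]. Family (a) collects their types $A$-I, $B$-I to $B$-III and $D$-I to $D$-IV. Families (b), (c), (d), (e) are their $A$-III, $C$-I, $D$-V, $A$-II.

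The tables in the arXiv versions of [CKL] and [N2] allow two of $p,q,r$ to equal $2$ in (a). For connected $H$ this must be excluded, since $\mathbb R^2\otimes\mathbb R^2$ is reducible under $\mathfrak{so}(2)+\mathfrak{so}(2)$.

### Earlier proofs

I know of two proofs. Both view (1) as the eigenspace decomposition of a Klein four-group $\Gamma\subset\operatorname{Aut}\mathfrak g$.

* Chen, Kang and Liang [CKL] use the theory of Berger and Yan on extending an involution from a symmetric subalgebra to $\mathfrak g$. They run through the extendable involutions, test three modules for irreducibility, and remove repetitions.
* Nikonorov [N2], who also treats non-simple $G$, starts from the classification of all Klein four-groups and discards those with a reducible summand. That classification is the subject of the papers of Bahturin–Goze [BG], Kollross [K] and Huang–Yu [HY]. It has 24 entries for the exceptional algebras alone.

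### What is new

The new contribution is the proof. It establishes completeness, existence, irreducibility and uniqueness from textbook facts about single involutions, without listing commuting pairs or computing highest weights.

The main observation concerns exceptional $\mathfrak g$. If the fixed algebra of an element of $\Gamma$ has an ideal $\mathfrak{su}(2)$, then irreducibility forces all of $\Gamma$ to fix this $\mathfrak{su}(2)$ pointwise. Conjugacy of long roots then shows that $\Gamma$ is determined by the class of one other involution. This gives six of the ten spaces by a single construction. In the remaining case the three involutions are conjugate, and we get the other four.

Several ingredients are borrowed. Testing irreducibility on the symmetric pairs $(\mathfrak h+\mathfrak p_i,\mathfrak h)$ follows [N2]. Recognizing involutions by dimension is used in [K] and [HY]. The involution attached to a long root is Wolf's [W].

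Sections 2–4 prove Theorem 1. Section 5 proves the two further results of [CKL], on the isotropy summands and on Einstein metrics.

## 2. Preliminaries

### Standard facts

We use basic root theory and the following facts about compact simple Lie algebras (see [H], [Kn]).

**(S1)** Every automorphism of $\mathfrak{so}(N)$, $N\ne8$, or of $\mathfrak{sp}(N)$ is $\operatorname{Ad}A$ with $A$ in $O(N)$ or $Sp(N)$, and $A$ is unique up to sign. For $\mathfrak{so}(8)$, the group $\operatorname{Ad}O(8)$ is the preimage of a subgroup of order 2 in $\operatorname{Out}\mathfrak{so}(8)=S_3$. Every automorphism of $\mathfrak{su}(N)$, $N\ge3$, is conjugation by a unitary or antiunitary map, unique up to a scalar.

**(S2)** (Cartan.) For an involution $\theta$, write $\mathfrak g=\mathfrak k+\mathfrak m$ for its $\pm1$-eigenspaces. The conjugacy classes of involutions of the exceptional algebras are as follows. We list $\mathfrak k$, with $\dim\mathfrak m$ in brackets.

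| $\mathfrak g$ | Quaternionic class | Other classes |
|---|---|---|
| $\mathfrak g_2$ | $\mathfrak{su}(2)+\mathfrak{su}(2)$ [8] | none |
| $\mathfrak f_4$ | $\mathfrak{sp}(3)+\mathfrak{su}(2)$ [28] | $\mathfrak{so}(9)$ [16] |
| $\mathfrak e_6$ | $\mathfrak{su}(6)+\mathfrak{su}(2)$ [40] | $\mathfrak{so}(10)+\mathbb R$ [32], $\mathfrak f_4$ [26], $\mathfrak{sp}(4)$ [42] |
| $\mathfrak e_7$ | $\mathfrak{so}(12)+\mathfrak{su}(2)$ [64] | $\mathfrak e_6+\mathbb R$ [54], $\mathfrak{su}(8)$ [70] |
| $\mathfrak e_8$ | $\mathfrak e_7+\mathfrak{su}(2)$ [112] | $\mathfrak{so}(16)$ [128] |

In each row, $\dim\mathfrak m$ determines the class. The only outer classes are those of $\mathfrak e_6$ with $\mathfrak k=\mathfrak f_4$ (the diagram automorphism) and $\mathfrak k=\mathfrak{sp}(4)$. For $\mathfrak k=\mathfrak{so}(9)$, $\mathfrak{so}(10)+\mathbb R$, $\mathfrak{so}(16)$, the module $\mathfrak m^{\mathbb C}$ is a sum of spin or half-spin modules. For $\mathfrak k=\mathfrak{su}(8)$ it is $\Lambda^4\mathbb C^8$.

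**(S3)** If $\mathfrak k$ is semisimple, then $\operatorname{End}_{\mathfrak k}\mathfrak m=\mathbb R$. Otherwise $\mathfrak k$ has centre $\mathbb RZ$, and $\operatorname{End}_{\mathfrak k}\mathfrak m=\mathbb R+\mathbb R\operatorname{ad}Z\cong\mathbb C$.

### The four-group

Throughout, $\{i,j,k\}=\{1,2,3\}$. In (1), invariance of the Killing form shows that $[\mathfrak p_i,\mathfrak p_j]$ is orthogonal to $\mathfrak h$, $\mathfrak p_i$ and $\mathfrak p_j$. Hence it lies in $\mathfrak p_k$. So the map $\sigma_i$ equal to $+1$ on $\mathfrak k_i=\mathfrak h+\mathfrak p_i$ and to $-1$ on $\mathfrak m_i=\mathfrak p_j+\mathfrak p_k$ is an automorphism, and $\Gamma=\{1,\sigma_1,\sigma_2,\sigma_3\}$ is a Klein four-group.

Conversely, the joint eigenspaces of any Klein four-group in $\operatorname{Aut}\mathfrak g$ satisfy (1), and $\mathfrak h$ is the Lie algebra of a closed subgroup. Call $\Gamma$ *admissible* if all three $\mathfrak p_i$ are nonzero and irreducible. We must classify admissible groups up to conjugacy.

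With $n_i=\dim\mathfrak m_i$ we have
$$n_i=d_j+d_k,\qquad d_i=\tfrac12(n_j+n_k-n_i). \tag{2}$$

The group $\Gamma$ acts on $\mathfrak k_i$ through the single automorphism $\sigma_j|_{\mathfrak k_i}=\sigma_k|_{\mathfrak k_i}$. Write $\mathfrak k_i$ as a direct sum of minimal $\Gamma$-stable ideals, which we call its *factors*. A factor is a line, a simple ideal, or a sum of two simple ideals exchanged by $\Gamma$. We say that $\Gamma$ *moves* an ideal if it acts nontrivially on it.

**Lemma 2.** *The module $\mathfrak p_i$ is nonzero and irreducible if and only if $\Gamma$ moves exactly one factor of $\mathfrak k_i$.*

*Proof.* The module $\mathfrak p_i$ is the direct sum of its intersections with the moved factors. It suffices to show that each intersection is irreducible. Let $\mathfrak p'\neq0$ be a submodule of one of them, and let $\mathfrak p''$ be its orthogonal complement in $\mathfrak p_i$. Then $[\mathfrak p',\mathfrak p'']\subset\mathfrak h$ is orthogonal to $\mathfrak h$, so it vanishes. Hence $\mathfrak p'+[\mathfrak p',\mathfrak p']$ is a $\Gamma$-stable ideal of $\mathfrak k_i$. By minimality it is the whole factor, so $\mathfrak p'$ is the whole intersection. ∎

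## 3. The classical algebras

### Block groups

Let $\mathfrak g$ be $\mathfrak{so}(N)$, $\mathfrak{su}(N)$ or $\mathfrak{sp}(N)$, acting on $V=\mathbb F^N$ with $\mathbb F=\mathbb R,\mathbb C,\mathbb H$. Call $\Gamma$ a *block group* if it is generated by $\operatorname{Ad}A_1$ and $\operatorname{Ad}A_2$, where $A_1,A_2$ are commuting $\mathbb F$-linear isometries of square $1$. Their joint eigenspaces $V_0,\dots,V_3$ can be numbered so that
$$\mathfrak p_i\cong\operatorname{Hom}_{\mathbb F}(V_0,V_i)\oplus\operatorname{Hom}_{\mathbb F}(V_j,V_k).$$

If all four eigenspaces are nonzero, then $\mathfrak p_i$ is reducible. If at most two are nonzero, then some $\mathfrak p_i$ vanishes. So an admissible block group has exactly three nonzero eigenspaces. Their dimensions $p,q,r$ determine it up to conjugacy.

For such a group, the summand $\operatorname{Hom}(\mathbb F^p,\mathbb F^q)$ lies in an ideal $\mathfrak{so}(p+q)$, $\mathfrak{su}(p+q)$ or $\mathfrak{sp}(p+q)$ of the corresponding $\mathfrak k_i$. This ideal is simple or a line, unless it is $\mathfrak{so}(4)$. The two simple ideals of $\mathfrak{so}(4)$ are exchanged when $\{p,q\}=\{1,3\}$, and are two moved factors when $p=q=2$. By Lemma 2, the admissible block groups are exactly (a), (b) and (c).

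Now let $\Gamma$ be admissible. By the low-rank isomorphisms, it suffices to treat the following algebras.

### The algebras $\mathfrak{so}(N)$, $N=3$ or $N\ge5$, and $\mathfrak{sp}(N)$, $N\ge3$

By (S1), we may write $\sigma_i=\operatorname{Ad}A_i$ with $A_3=A_1A_2$ and $A_i^2=\pm1$. For $\mathfrak{so}(8)$ this holds after conjugating $\Gamma$, because its image in $S_3$ has order at most 2.

If all three squares are $1$, then $A_1$ and $A_2$ commute and $\Gamma$ is a block group. So assume that $J=A_1$ has square $-1$. Then $J\in\mathfrak g$ and $\mathfrak k_1=\mathbb RJ+\mathfrak{su}(m)$, where $\mathfrak g=\mathfrak{so}(2m)$ or $\mathfrak{sp}(m)$ and $m\ge3$. The eigenspaces of $J$ in the standard complex module $\mathbb C^{2m}$ are the $\mathfrak{su}(m)$-module $\mathbb C^m$ and its dual.

We have $A_2JA_2^{-1}=\pm J$. If the sign is minus, then $\Gamma$ moves $\mathbb RJ$, so $A_2$ commutes with $\mathfrak{su}(m)$ by Lemma 2. But $A_2$ exchanges the two eigenspaces of $J$. This is impossible, because $\mathbb C^m$ is not self-dual for $m\ge3$.

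So $A_2$ commutes with $J$, and $A_3^2=-A_2^2$. Renumber so that $A_2^2=1$. Then $A_2\in U(m)$ has eigenspaces of complex dimensions $p,q\ge1$, which determine $\Gamma$ up to conjugacy. The algebra $\mathfrak k_2$ is $\mathfrak{so}(2p)+\mathfrak{so}(2q)$ or $\mathfrak{sp}(p)+\mathfrak{sp}(q)$, and $\operatorname{Ad}J$ moves each summand other than $\mathfrak{so}(2)$. Hence $\mathfrak g=\mathfrak{so}(2m)$ and $\{p,q\}=\{1,m-1\}$.

For $m\ge4$ this is (d). It is admissible, since the only moved factors of $\mathfrak k_1,\mathfrak k_2,\mathfrak k_3$ are $\mathfrak{su}(m)$, $\mathfrak{so}(2m-2)$, $\mathfrak{su}(m)$. For $m=3$ the group lies in a maximal torus of $\operatorname{Int}\mathfrak{so}(6)=\operatorname{Int}\mathfrak{su}(4)$. It is then a block group for $\mathfrak{su}(4)$, already listed in (b).

### The algebras $\mathfrak{su}(N)$, $N=3$ or $N\ge5$

Some $\sigma_i$ is inner, say $\sigma_1=\operatorname{Ad}A$ with $A$ unitary and $A^2=1$. Let $V_\pm$ be the eigenspaces of $A$, and let $Z$ be the traceless part of $\sqrt{-1}A$. Then
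$$\mathfrak k_1=\mathbb RZ+\mathfrak{su}(V_+)+\mathfrak{su}(V_-).$$
Write $\sigma_2=\operatorname{Ad}B$. Then $B^2$ is scalar and $BA=\pm AB$. There are four cases.

1. *$B$ is linear and $BA=AB$.* After rescaling $B$, we have a block group.

2. *$B$ is linear and $BA=-AB$.* Then $\sigma_2$ negates $Z$ and exchanges the two nonzero ideals $\mathfrak{su}(V_\pm)$. This contradicts Lemma 2.

3. *$B$ is antilinear and $BA=AB$.* Then $\sigma_2$ negates $Z$, so $B$ commutes with both $\mathfrak{su}(V_\pm)$. Thus the modules $V_\pm$ are self-conjugate and have dimension at most 2. Since $N\ne4$, their dimensions are 2 and 1. An antiunitary map commuting with $\mathfrak{su}(2)$ has square $-1$, while on a line it has square $+1$. So $B^2$ is not scalar, a contradiction.

4. *$B$ is antilinear and $BA=-AB$.* Then $N=2m$, $B^2=\pm1$ and $(AB)^2=-B^2$. Renumber so that $B^2=1$. An orthonormal basis of $V_+$ and its image under $B$ put the pair in the form
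$$A(x,y)=(x,-y),\qquad B(x,y)=(\bar y,\bar x).$$
This is (e). It is admissible: $\sigma_2$ fixes $Z$ and exchanges the ideals $\mathfrak{su}(V_\pm)$, while $\mathfrak k_2=\mathfrak{so}(2m)$ and $\mathfrak k_3=\mathfrak{sp}(m)$ are simple.

The last model is also admissible for $m=2$, since $\mathfrak u(2)$ contains one simple ideal of $\mathfrak{so}(4)$. By the result for $\mathfrak{so}(6)$ and the values of $d_i$, it then coincides with (a) for $(p,q,r)=(1,2,3)$.

This proves Theorem 1 for classical $\mathfrak g$.

## 4. The exceptional algebras

Call a subalgebra $\mathfrak a\cong\mathfrak{su}(2)$ of a compact Lie algebra $\mathfrak l$ *long* if $\mathfrak l^{\mathbb C}/\mathfrak a^{\mathbb C}$ is a sum of $\mathfrak a$-modules of dimensions 1 and 2. Clearly $\mathfrak a$ is then long in every intermediate subalgebra. The following description is well known and goes back to Dynkin.

**Lemma 3.** *The long subalgebras of $\mathfrak l$ are the root subalgebras $\mathfrak{su}(2)_\beta$, where $\beta$ is a long root of a simple ideal with respect to some Cartan subalgebra. In particular, each lies in one simple ideal, and any two in the same ideal are conjugate by an inner automorphism of that ideal.*

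(If a simple algebra has only one root length, all its roots count as long.)

*Proof.* If $\beta$ is long in its ideal, then $|\langle\gamma,\beta^\vee\rangle|\le1$ for all roots $\gamma\ne\pm\beta$. So $\mathfrak{su}(2)_\beta$ is long.

Conversely, let $\mathfrak a$ be long. Take a standard basis $e,h,f$ of $\mathfrak a^{\mathbb C}$ with $\sqrt{-1}h\in\mathfrak a$, and a Cartan subalgebra of $\mathfrak l$ containing $\sqrt{-1}h$. The $\pm2$-eigenspaces of $\operatorname{ad}h$ are the lines $\mathbb Ce$ and $\mathbb Cf$. They are therefore root spaces, for roots $\pm\beta$, and $h=\beta^\vee$. If $\beta$ were short in its ideal, some long root $\gamma$ would have $\langle\gamma,\beta^\vee\rangle\ge2$, because the long roots span. This contradicts the definition.

The last assertion follows from the conjugacy of Cartan subalgebras and of long roots. ∎

Let $\mathfrak g$ be exceptional and $\mathfrak a\subset\mathfrak g$ long. The element $-1\in SU(2)$ acts on $\mathfrak g$ as an involution $\sigma_{\mathfrak a}$. Its fixed algebra is the sum of $\mathfrak a$ and the centralizer of $\mathfrak a$, so it has $\mathfrak a$ as an ideal. By (S2), $\sigma_{\mathfrak a}$ is quaternionic. Hence, for $\mathfrak g\ne\mathfrak g_2$, every quaternionic involution equals $\sigma_{\mathfrak a}$, where $\mathfrak a$ is the ideal $\mathfrak{su}(2)$ of its fixed algebra, and this $\mathfrak a$ is long in $\mathfrak g$.

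### Step 1. Only the large ideals move

Let $\Gamma$ be admissible. By (2) and (S2),
$$d_i\ge 4,\ 2,\ 5,\ 19,\ 48\qquad\text{for }\mathfrak g=\mathfrak g_2,\ \mathfrak f_4,\ \mathfrak e_6,\ \mathfrak e_7,\ \mathfrak e_8.$$
For $\mathfrak g_2$, Lemma 2 applied to $\mathfrak{su}(2)+\mathfrak{su}(2)$ gives $d_i\le3$. So $\mathfrak g\ne\mathfrak g_2$.

In the other cases $\mathfrak k_i=\mathfrak s_i+\mathfrak c_i$, where $\mathfrak s_i$ is simple of rank at least 3 and $\mathfrak c_i$ is $0$, $\mathbb R$ or $\mathfrak{su}(2)$. We claim that
$$\Gamma\text{ moves }\mathfrak s_i\text{ and fixes }\mathfrak c_i\text{ pointwise.}\tag{3}$$

Otherwise Lemma 2 gives $\mathfrak s_i\subset\mathfrak h$ and $d_i\le2$. This forces $\mathfrak g=\mathfrak f_4$ and $(n_i,n_j,n_k)=(28,16,16)$. Then $\mathfrak{sp}(3)\subset\mathfrak h\subset\mathfrak{so}(9)$. But the smallest nontrivial real representation of $\mathfrak{sp}(3)$ has dimension 12. This proves (3).

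### Step 2. Groups containing a quaternionic involution

**Uniqueness.** Suppose $\sigma_1=\sigma_{\mathfrak a}$. By (3), $\mathfrak a\subset\mathfrak h\subset\mathfrak k_2$. So $\mathfrak a$ is long in $\mathfrak k_2$ and lies in one simple ideal of $\mathfrak k_2$. That ideal is $\mathfrak s_2$, because $\sigma_{\mathfrak a}$ moves $\mathfrak s_2$.

By Lemma 3, $\mathfrak a$ is unique up to inner automorphisms of $\mathfrak s_2$. These extend to automorphisms of $\mathfrak g$ commuting with $\sigma_2$. Therefore:

> The conjugacy class of $\Gamma=\langle\sigma_{\mathfrak a},\sigma_2\rangle$ is determined by the class of $\sigma_2$, and equally by the class of $\sigma_3$.

**Existence.** Let $\sigma_2$ be one of the six involutions in the column $\mathfrak k_2$ of the table below. Then $\mathfrak s_2$ contains a long subalgebra $\mathfrak a$ of $\mathfrak g$. Indeed, in the five inner cases the roots of $\mathfrak s_2$ are roots of $\mathfrak g$. All roots are long in type $E$, and $\mathfrak{so}(9)\subset\mathfrak f_4$ has roots of both lengths. In the outer case, the diagram automorphism of $\mathfrak e_6$ fixes the root subalgebra of a fixed node pointwise.

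Put $\sigma_1=\sigma_{\mathfrak a}$, which commutes with $\sigma_2$. It fixes $\mathfrak c_2$. On $\mathfrak s_2$ it is conjugation by $\operatorname{diag}(-I_4,I_{N-4})$ for $\mathfrak{so}(N)$, conjugation by $\operatorname{diag}(-I_2,I_6)$ for $\mathfrak{su}(8)$, and the quaternionic involution for $\mathfrak f_4$. This gives $\mathfrak h$ and $d_2$. Then (2) gives
$$d_3=n_1-d_2,\qquad d_1=n_2-d_3,\qquad n_3=d_1+d_2,$$
and $n_3$ identifies $\mathfrak k_3$.

| Type | $\mathfrak k_2$ | $\mathfrak h$ | $d_1,d_2,d_3$ | $\mathfrak k_3$ |
|---|---|---|---|---|
| $F_4$-II | $\mathfrak{so}(9)$ | $\mathfrak{so}(5)+\mathfrak{so}(4)$ | 8, 20, 8 | $\mathfrak{sp}(3)+\mathfrak{su}(2)$ |
| $E_6$-II | $\mathfrak{so}(10)+\mathbb R$ | $\mathfrak{so}(6)+\mathfrak{so}(4)+\mathbb R$ | 16, 24, 16 | $\mathfrak{su}(6)+\mathfrak{su}(2)$ |
| $E_6$-III | $\mathfrak f_4$ | $\mathfrak{sp}(3)+\mathfrak{su}(2)$ | 14, 28, 12 | $\mathfrak{sp}(4)$ |
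| $E_7$-I | $\mathfrak{so}(12)+\mathfrak{su}(2)$ | $\mathfrak{so}(8)+\mathfrak{so}(4)+\mathfrak{su}(2)$ | 32, 32, 32 | $\mathfrak{so}(12)+\mathfrak{su}(2)$ |
| $E_7$-II | $\mathfrak{su}(8)$ | $\mathfrak{su}(6)+\mathfrak{su}(2)+\mathbb R$ | 30, 24, 40 | $\mathfrak e_6+\mathbb R$ |
| $E_8$-I | $\mathfrak{so}(16)$ | $\mathfrak{so}(12)+\mathfrak{so}(4)$ | 64, 48, 64 | $\mathfrak e_7+\mathfrak{su}(2)$ |

These groups are admissible by Lemma 2. All $d_i$ are positive, so each $\mathfrak k_i$ has a moved factor. In $\mathfrak k_1=\mathfrak s_1+\mathfrak a$ only $\mathfrak s_1$ can move, since $\mathfrak a\subset\mathfrak h$. On $\mathfrak k_2$ and $\mathfrak k_3$ the group acts through $\sigma_{\mathfrak a}$, which can move only the simple ideal containing $\mathfrak a$.

**Completeness.** Each of the eleven classes of involutions of $\mathfrak f_4,\mathfrak e_6,\mathfrak e_7,\mathfrak e_8$ occurs in the column $\mathfrak k_2$ or the column $\mathfrak k_3$. By uniqueness, there are no other admissible groups containing a quaternionic involution.

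### Step 3. Groups containing no quaternionic involution

**The three involutions are conjugate.** For $\mathfrak f_4$ and $\mathfrak e_8$ only one class is left.

For $\mathfrak e_7$, suppose $\mathfrak k_1=\mathfrak e_6+\mathbb R$. Then (2) gives $d_1\in\{27,35,43\}$. By (3), $d_1$ is the dimension of the $(-1)$-eigenspace of an involution of $\mathfrak e_6$, so it is 26, 32, 40 or 42. This is a contradiction, so all $\mathfrak k_i$ are $\mathfrak{su}(8)$.

For $\mathfrak e_6$, the number of outer $\sigma_i$ is 0 or 2. If it is 2, let $\sigma_1$ be the inner one. Then $\mathfrak s_1=\mathfrak{so}(10)$ and $d_1\in\{10,18,26\}$. But for an involution of $\mathfrak{so}(10)$ this dimension is 20 or $p(10-p)\in\{9,16,21,24,25\}$. So all $\sigma_i$ are inner.

The remaining possibilities are therefore
$$(\mathfrak g,\mathfrak k_i,d_i)=(\mathfrak f_4,\mathfrak{so}(9),8),\quad(\mathfrak e_6,\mathfrak{so}(10)+\mathbb R,16),\quad(\mathfrak e_8,\mathfrak{so}(16),64),\quad(\mathfrak e_7,\mathfrak{su}(8),35).$$

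**Uniqueness.** Fix $\sigma_1$. By (3), $\sigma_2$ is trivial on $\mathfrak c_1$. Its restriction to $\mathfrak s_1$ is determined by $d_1$, up to conjugation by inner automorphisms of $\mathfrak s_1$:

* On $\mathfrak{so}(N)$, $N=9,10,16$, the possible dimensions are $p(N-p)$, together with 20 and 56 for complex structures on $\mathbb R^{10}$ and $\mathbb R^{16}$. So the restriction is conjugation by $\operatorname{diag}(-I_8,I_{N-8})$.
* On $\mathfrak{su}(8)$ the possible dimensions are $2p(8-p)$, 27 and 35. So the restriction is complex conjugation.

This gives the algebras $\mathfrak h$ of types $F_4$-I, $E_6$-I, $E_8$-II and $E_7$-III.

Suppose two choices $\sigma_2,\sigma_2'$ agree on $\mathfrak k_1$. Then $\varphi=\sigma_2\sigma_2'$ is trivial on $\mathfrak k_1$, so its restriction to $\mathfrak m_1$ lies in the field $\operatorname{End}_{\mathfrak k_1}\mathfrak m_1$. Since $\sigma_2$ fixes the centre of $\mathfrak k_1$, (S3) shows that $\sigma_2$ commutes with $\varphi$. Hence $\varphi^2=1$, and $\varphi$ is $1$ or $\sigma_1$. The two choices give the same $\Gamma$.

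**Existence for $\mathfrak f_4,\mathfrak e_6,\mathfrak e_8$.** Integrate $\mathfrak s_1=\mathfrak{so}(N)$ to a homomorphism $\pi:\operatorname{Spin}(N)\to\operatorname{Aut}\mathfrak g$. Since $\mathfrak m_1^{\mathbb C}$ consists of spin modules, $\pi(-1)=\sigma_1$.

The Clifford product $x=e_1\cdots e_8$ (compare [HY]) satisfies $x^2=1$ and is conjugated to $-x$ by $e_8e_9$. Put $\sigma_2=\pi(x)$ and $\sigma_3=\pi(-x)$. These are conjugate, so $d_2=d_3=n_1/2$. Also $d_1=8(N-8)=n_1/2$. Thus $n_1=n_2=n_3$, and all $\mathfrak k_i$ are isomorphic to $\mathfrak k_1$.

The algebra $\mathfrak h$ has full rank, so it contains the centre of each $\mathfrak k_i$. By Lemma 2, $\Gamma$ is admissible.

**Existence for $\mathfrak e_7$** (as in [K, §3]). Write $\sigma_1=\exp\operatorname{ad}X$ with $X$ in a Cartan subalgebra $\mathfrak t$. Let $\sigma_2$ be a Chevalley involution, equal to $-1$ on $\mathfrak t$. It conjugates $\sigma_1$ to $\sigma_1^{-1}=\sigma_1$.

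Since $\sigma_2$ exchanges opposite root spaces, it has trace $0$ on $\mathfrak m_1$ and trace $-7$ on $\mathfrak k_1=\mathfrak{su}(8)$. Hence $d_1=d_2=d_3=35$. Every $\mathfrak k_i$ is then the simple algebra $\mathfrak{su}(8)$, so $\Gamma$ is admissible.

This completes the proof of Theorem 1. ∎

## 5. Isotropy summands and Einstein metrics

**Corollary 4** ([CKL]). *The $\mathfrak h$-modules $\mathfrak p_1,\mathfrak p_2,\mathfrak p_3$ are pairwise nonisomorphic, except in (a) when two of $p,q,r$ equal $1$.*

*Proof.* If $\mathfrak h$ has full rank, the weights of the $\mathfrak p_i$ are disjoint sets of roots. This leaves (a), (e), $E_6$-III and $E_7$-III.

In (a), $\mathbb R^p\otimes\mathbb R^q\cong\mathbb R^p\otimes\mathbb R^r$ holds exactly when $\mathfrak{so}(q)$ and $\mathfrak{so}(r)$ act trivially, that is, when $q=r=1$. In (e) and $E_6$-III the $d_i$ are distinct. In $E_7$-III, (S2) shows that the summands are the inequivalent modules $S^2_0\mathbb R^8$, $\Lambda^4_+\mathbb R^8$ and $\Lambda^4_-\mathbb R^8$. ∎

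Chen, Kang and Liang determined the invariant Einstein metrics on nine types, and quoted earlier work for the others. The counts can also be deduced from a study of a discriminant surface of degree 12; see [CN]. We give a direct proof for the same nine types.

**Theorem 5** ([CKL]). *Up to scaling, the spaces $E_7$-I, $E_7$-III and $E_8$-II have exactly four invariant Einstein metrics. The spaces (e), $F_4$-II, $E_6$-II, $E_6$-III, $E_7$-II and $E_8$-I have exactly two.*

*Proof.* Let $B_{\mathfrak g}$ be the Killing form. By Corollary 4, every invariant metric is $\sum x_i(-B_{\mathfrak g})|_{\mathfrak p_i}$ with $x_i>0$.

We use the standard Ricci formula [N1], [LNF]. The Ricci eigenvalue on $\mathfrak p_i$ is $F_i/(2x_1x_2x_3)$, where
$$F_i=x_jx_k+a_i(x_i^2-x_j^2-x_k^2).$$
Here $a_id_i$ is independent of $i$. If $\mathfrak p_i$ lies in a simple ideal $\mathfrak s$ of $\mathfrak k_i$ with $B_{\mathfrak s}=\gamma B_{\mathfrak g}|_{\mathfrak s}$, then $a_i=(1-\gamma)/2$. The Einstein condition is $F_1=F_2=F_3$.

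If $\mathfrak s$ contains a long subalgebra of $\mathfrak g$, then $\gamma$ is the ratio of the dual Coxeter numbers. For the ideals $\mathfrak s_2$ in Step 2 this gives, in order,
$$\gamma=\tfrac79,\ \tfrac8{12},\ \tfrac9{12},\ \tfrac{10}{18},\ \tfrac8{18},\ \tfrac{14}{30}.$$
The last two values also apply to $E_7$-III and $E_8$-II. For $\mathfrak{sp}(m)\subset\mathfrak{su}(2m)$ we have $\gamma=(m+1)/(2m)$. These determine the $a_i$ used below, which agree with [N2, Table 1]. All lie in $(0,\frac12)$.

**The first three types.** Here all $a_i$ equal one number $a$, namely $\frac29$, $\frac5{18}$ or $\frac4{15}$, and
$$F_i-F_j=(x_j-x_i)\bigl(x_k-2a(x_i+x_j)\bigr).$$
If the $x_i$ were all distinct, we would get $(1+2a)x_k=2a(x_1+x_2+x_3)$ for every $k$, a contradiction. So two are equal. The solutions are then proportional to $(1,1,1)$ or to a permutation of $(2a,2a,1-2a)$, as in [LNF]. Since $a\ne\frac14$, there are four.

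**Positivity is automatic.** We claim that the coordinates of any nonzero real solution are all positive or all negative. Otherwise, after renumbering and changing sign, $x_1\ge x_2\ge0\ge x_3$. Then $F_2\le0$, hence $F_3\le0$, and so
$$x_1^2+x_2^2-x_3^2\ge x_1x_2/a_3\ge2x_2^2.$$
Consequently all three terms of
$$0=F_1-F_2=x_3(x_2-x_1)+a_1(x_1^2-x_2^2-x_3^2)+a_2(x_1^2-x_2^2+x_3^2)$$
are nonnegative. This forces $x_1=x_2$ and $x_3=0$. Now $F_3=(1-2a_3)x_1^2\le0$ gives $x=0$, which proves the claim.

**The other six types.** It remains to count real solutions with $x_1=1$. Put
$$s=a_2+a_3,\quad P=1+2a_1,\quad M=1-2a_1,\quad \rho=\frac{a_3-a_2}{s},\quad \kappa=\frac Ms-1,$$
and use the coordinates $v=x_3-x_2$ and $z=x_2+x_3-1/s$. Expanding, the equations $F_2=F_3$ and $F_2+F_3=2F_1$ become
$$vz=\rho,\qquad \tfrac12Pv^2+\rho v-\tfrac12Mz^2-\kappa z=C, \tag{4}$$
where $C=s+2a_1-s\rho^2-1/s+M/(2s^2)$.

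Renumber the summands as follows.

| Type | $a_1,a_2,a_3$ | $\rho$ | $\kappa$ |
|---|---|---|---|
| (e) | $\frac14,\ \frac{m-1}{4m},\ \frac{m+1}{4m}$ | $1/m$ | $0$ |
| $F_4$-II | $\frac5{18},\ \frac19,\ \frac5{18}$ | $3/7$ | $1/7$ |
| $E_6$-II | $\frac14,\ \frac16,\ \frac14$ | $1/5$ | $1/5$ |
| $E_6$-III | $\frac7{24},\ \frac18,\ \frac14$ | $1/3$ | $1/9$ |
| $E_7$-II | $\frac5{18},\ \frac16,\ \frac29$ | $1/7$ | $1/7$ |
| $E_8$-I | $\frac15,\ \frac15,\ \frac4{15}$ | $1/7$ | $2/7$ |

In every row $10\rho^2+25\kappa^2<16\rho$ and $a_1\le\frac3{10}$. The latter gives $P\ge1$, $M\ge\frac25$ and $PM\ge\frac{16}{25}$.

Let $f(v)$ be the left side of the second equation in (4), with $z=\rho/v$. Completing squares and applying the arithmetic–geometric mean inequality, we get
$$
\begin{aligned}
vf'(v)&=Pv^2+\rho v+Mz^2+\kappa z\\
&\ge\frac{Pv^2+Mz^2}{2}-\frac{\rho^2}{2P}-\frac{\kappa^2}{2M}\\
&\ge\frac45\rho-\frac12\rho^2-\frac54\kappa^2>0 .
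\end{aligned}
$$
So $f$ is strictly monotone on each of the half-lines $v>0$ and $v<0$. It tends to $-\infty$ as $v\to0$ and to $+\infty$ as $|v|\to\infty$. Hence $f(v)=C$ has exactly one positive root and one negative root. These give exactly two Einstein metrics:
$$(x_1,x_2,x_3)=\Bigl(1,\ \tfrac12\bigl(\tfrac1s+\tfrac\rho v-v\bigr),\ \tfrac12\bigl(\tfrac1s+\tfrac\rho v+v\bigr)\Bigr).\qquad∎$$
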